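\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\Dqc{D_{\mathrm{qc}}}

\begin{document}

\title{One-sided inverses, formality and flop equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give three criteria for a derived equivalence between Calabi--Yau varieties, valid in every dimension. An exact functor between projective Calabi--Yau varieties of equal dimension is an equivalence if it has a one-sided inverse. A kernel extending a flop is invertible if it has a one-sided inverse, even an unbounded quasi-coherent one. A vector bundle on a crepant resolution has no higher self-extensions if its endomorphism algebra is formal over the base. The Bondal--Orlov conjecture itself is not proved.
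\end{abstract}

\maketitle

\section{Introduction}

Bondal and Orlov \cite{BO} and Kawamata \cite{K} conjectured that smooth varieties related by a flop have equivalent derived categories. Bridgeland \cite{B2} proved this in dimension three. For flops that come from variation of GIT, one looks for a \emph{window}: a subcategory on the ambient stack that restricts by an equivalence to both quotients \cite{S,HL,BFK,HLS}. Donovan and Segal \cite{DS} found windows for Grassmannian flops. They then showed that crossing the flop through one window and returning through an adjacent one gives a spherical twist.

Outside such examples it is still easy to write down functors, and the difficulty lies in proving that they are invertible. The general constructions of Ballard--Diemer--Favero \cite{BDF} and Yeung \cite{Y} have the additional problem that their output is not a priori bounded. This paper shows that some of the usual verifications are redundant.

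\begin{keythm}\label{A}
Let $Y$ be a smooth connected projective variety of dimension $n\geq1$ with $\omega_Y\simeq\cO_Y$. Let $X$ be a smooth projective variety with $H^n(X,\cO_X)\neq0$. If exact functors
\[F:D^b(X)\to D^b(Y),\qquad G:D^b(Y)\to D^b(X)\]
satisfy $GF\simeq\id$, then both are equivalences.
\end{keythm}

The functors need not be of Fourier--Mukai type, and the varieties need not be birational.

The second result allows non-compact varieties and unbounded complexes. It concerns \emph{flop kernels} (Definition \ref{flopkernel}). The basic example is a bounded coherent complex on the fibre product of a flop that agrees with the graph away from the exceptional loci.

\begin{keythm}\label{B}
Let $F$ be a flop kernel from $X$ to $Y$, and let $G\in\Dqc(Y\times X)$ be arbitrary. If either $GF$ or $FG$ is invertible, then $F$ and $G$ are both invertible.
\end{keythm}

So the order of argument in \cite{DS} can be reversed. Once a round trip across a flop has been identified with an autoequivalence, such as a spherical twist, each half of it is an equivalence. Only one of the halves has to be known to be bounded.

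The third result concerns windows generated by vector bundles, where the main task is to prove a vanishing theorem.

\begin{keythm}\label{C}
Let $X\to\operatorname{Spec}R$ be a projective crepant resolution of a normal Gorenstein affine variety, and let $T$ be a vector bundle on $X$. Then $\RHom_X(T,T)$ is formal as a dg $R$-algebra if and only if $\Ext^{>0}_X(T,T)=0$.
\end{keythm}

These results fall well short of the conjecture. They are criteria with short proofs, and I know of no flop for which they yield an equivalence that was not already known.

All three rest on a trace argument whose principle is old. It is the averaging in Maschke's theorem, in the form used for modules by Benson--Carlson \cite{BC} and for bimodules over symmetric algebras by Linckelmann \cite{L}. In birational geometry it appears in Kov\'acs's splitting criterion \cite{Ko}. I claim no novelty for that step, which is Lemma \ref{split} below. The closest earlier result to Theorem \ref{A} that I know is due to Canonaco--Orlov--Stellari \cite{COS}: a nonzero full exact functor out of the derived category of a smooth connected projective variety is faithful.

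The paper is organized as follows.
\begin{itemize}
\item Section \ref{examples} explains the idea and shows why the hypotheses are needed.
\item Section \ref{proofs} proves the theorems and applies Theorem \ref{C} to flops.
\item Appendix \ref{appendix} computes the natural endomorphisms of the identity functor.
\end{itemize}

\section{Examples and heuristics}\label{examples}

\begin{notn}
We work over $\C$. Functors are $\C$-linear, geometric functors are derived, and isomorphisms of exact functors commute with the shift. A \emph{kernel from $X$ to $Y$} is an object of $\Dqc(X\times Y)$. We write convolution of kernels as composition, and put $1_X=\cO_\Delta$.
\end{notn}

\subsection{A finite-dimensional model}

Let $A$ be a finite-dimensional algebra with a functional $t$ such that the pairing $t(ab)$ is nondegenerate. Then $\ker t$ contains no nonzero ideal. So an algebra homomorphism through which $t$ factors is injective, and it is an isomorphism if it has a section.

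Serre duality makes a Calabi--Yau category into such an algebra with many objects. The work consists in showing that the trace survives the given functor. In the compact case this holds because the trace is unique up to scale. In the local case it can be tested on a suitable open set.

\subsection{The hypotheses of Theorem \ref{A}}

Let $X$ be a projective Calabi--Yau variety of dimension at least two, and let $E$ be an elliptic curve. Pulling back to $Y=X\times E$ and restricting to a fibre gives the identity of $D^b(X)$. Here $\omega_Y$ is trivial, but $H^{\dim Y}(X,\cO_X)=0$.

If instead $Y$ is the blow-up of $X$ at a point, then pullback followed by pushforward is the identity. Now the cohomology group is nonzero, but $\omega_Y$ is not trivial. So neither hypothesis can be dropped.

\subsection{Mukai flops}

Let $F$ be the structure sheaf of the graph closure of a Mukai flop of dimension at least four. This is a flop kernel, and it is not invertible \cite{K,N}. Its adjoint $F^\dagger$ satisfies $F^\dagger F\simeq1\oplus N$ for some kernel $N$.

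One might hope to remove $N$ using an infinite complex modelled on the series $1-N+N^2-\cdots$, and so obtain an unbounded left inverse to $F$. Theorem \ref{B} shows that no such complex exists.

\subsection{The standard 3-fold flop}

Let $X$ be the total space of $\cO(-1)^{\oplus2}$ on $\mathbb P^1$. The window bundle $\cO\oplus\cO(1)$ is tilting. The bundle $\cO\oplus\cO(2)$ has a single higher extension, coming from $H^1(X,\cO(-2))=\C$. By Theorem \ref{C}, its endomorphism algebra is not formal over $H^0(X,\cO_X)$.

\section{Proofs}\label{proofs}

\subsection{Projective Calabi--Yau varieties}

A \emph{trace of degree $n$} on a triangulated category is a collection of linear maps $\tau_A:\Hom(A,A[n])\to\C$ such that
\[\tau_A(g\circ f)=\tau_B(f[n]\circ g)\qquad\text{for all }f:A\to B,\quad g:B\to A[n].\]
Such a collection is invariant under isomorphisms of objects, and it can be pulled back along any exact functor.

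Let $Y$ be as in Theorem \ref{A}, and fix a trivialization of $\omega_Y$. Serre duality provides a trace $\tr$ of degree $n$ on $D^b(Y)$ for which the pairings
\begin{equation}\label{serre}
\Hom(A,B)\times\Hom(B,A[n])\to\C,\qquad(f,g)\mapsto\tr_A(gf)
\end{equation}
are perfect.

\begin{lem}\label{unique}
Every trace $\tau$ of degree $n$ on $D^b(Y)$ is a scalar multiple of $\tr$.
\end{lem}

\begin{proof}
By \eqref{serre}, for each $A$ there is a unique $\theta_A\in\End(A)$ such that $\tau_A(\beta)=\tr_A(\beta\theta_A)$ for all $\beta$. For $f:A\to B$ and $g:B\to A[n]$ we have
\[\tr_A(gf\theta_A)=\tau_A(gf)=\tau_B(f[n]g)=\tr_B(f[n]g\theta_B)=\tr_A(g\theta_Bf).\]
Since $g$ is arbitrary, $f\theta_A=\theta_Bf$. Thus $\theta$ is a natural endomorphism of the identity functor. By Lemma \ref{centre} it is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose a nonzero functional on $H^n(X,\cO_X)$ and compose it with the usual trace maps
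\[\Ext^n(B,B)\to H^n(X,\cO_X)\]
of perfect complexes. This gives a trace $\tau$ of degree $n$ on $D^b(X)$, which is nonzero on the object $\cO_X$.

By Lemma \ref{unique}, the pullback of $\tau$ along $G$ is $c\cdot\tr$ for some $c\in\C$. Pulling back further along $F$ recovers $\tau$, so $c\neq0$.

It follows that $G$ is faithful. Indeed, if $Gf=0$ then $c\tr(gf)=\tau(Gg\circ Gf)=0$ for every $g$, and so $f=0$ by \eqref{serre}.

The composite
\[\Hom(A,B)\xrightarrow{\ F\ }\Hom(FA,FB)\xrightarrow{\ G\ }\Hom(GFA,GFB)\]
is bijective and its second arrow is injective. Hence $F$ is fully faithful.

The image of $F$ is admissible, because $D^b(X)$ is saturated \cite{BV}. Its left and right orthogonals coincide by \eqref{serre}, so it is a factor in an orthogonal decomposition of $D^b(Y)$. The derived category of a connected variety has no nontrivial orthogonal decomposition \cite[Example 3.2]{B1}. So $F$ is an equivalence, and $G$ is its inverse.
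\end{proof}

\subsection{Flop kernels}

In this subsection $X$ and $Y$ are smooth connected quasi-projective varieties of dimension $n$, with trivial canonical bundles. Call a nonempty open set $U\subset X$ \emph{big} if every regular function on $X$ that is invertible on $U$ is invertible on $X$.

If $X$ is projective, every nonempty open set is big. If $X$ is projective and birational over a normal variety $Z$, then the preimage of an open set with complement of codimension at least two in $Z$ is big.

\begin{defn}\label{flopkernel}
A \emph{flop kernel} from $X$ to $Y$ is an object $F\in D^b(X\times Y)$, with support $S$ proper over both factors, for which there are big open sets $U\subset X$ and $V\subset Y$ such that
\begin{enumerate}
\item $S\cap(U\times Y)=S\cap(X\times V)$, and
\item $F|_{U\times V}$ is an invertible kernel from $U$ to $V$.
\end{enumerate}
\end{defn}

For $F\in D^b(X\times Y)$, let $F^\dagger\in D^b(Y\times X)$ be the transpose of $F^\vee[n]$. This operation is additive, preserves supports up to transposition, and satisfies $F^{\dagger\dagger}\simeq F$.

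We use two standard facts. First, kernels are equivalent to continuous dg functors $\Dqc(X)\to\Dqc(Y)$, compatibly with composition \cite[Theorem 8.9]{T}. Second, if the support of $F$ is proper over both factors, Grothendieck duality shows that $F^\dagger$ is both left and right adjoint to $F$; see \cite{AL}. This is where the triviality of the canonical bundles is used. In particular, all units and counits are morphisms of kernels.

\begin{lem}\label{split}
If $F$ is a flop kernel, then
\[F^\dagger F\simeq1_X\oplus N,\qquad FF^\dagger\simeq1_Y\oplus N',\]
where $N$ vanishes on $U\times X$ and $N'$ vanishes on $V\times Y$.
\end{lem}

\begin{proof}
The two adjunctions give a unit and a counit
\[1_X\xrightarrow{\ \eta\ }F^\dagger F\xrightarrow{\ \varepsilon\ }1_X.\]
Their composite is a function $z\in\End(\cO_\Delta)=H^0(X,\cO_X)$.

Regard $\Dqc(U)$ and $\Dqc(V)$ as full subcategories of $\Dqc(X)$ and $\Dqc(Y)$ by pushforward. By condition (1), $F$ and $F^\dagger$ map these subcategories to each other. By condition (2), $F$ is an equivalence between them. So $\eta$ and $\varepsilon$ are isomorphisms on every object of $\Dqc(U)$.

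Applying this to $\cO_U$ shows that $z$ is invertible on $U$, and hence on $X$. Thus $\eta$ is split. Its complement $N$ kills $\Dqc(U)$, so it vanishes on $U\times X$. The same argument with the other unit and counit treats $FF^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Transposition preserves flop kernels and reverses the order of convolution, so we may assume that $GF$ is invertible. Replacing $G$ by $(GF)^{-1}G$, we may assume that $GF\simeq1_X$. Lemma \ref{split} then gives
\begin{equation}\label{first}
F^\dagger\simeq GFF^\dagger\simeq G\oplus GN'.
\end{equation}
So $G$ and $GN'$ are bounded and coherent, with supports inside that of $F^\dagger$. Since $GN'$ vanishes on $V\times X$, the kernels $G$ and $F^\dagger$ agree there. Therefore $G$ is itself a flop kernel.

Apply Lemma \ref{split} to $G$ and write $G^\dagger G\simeq1_Y\oplus N''$. Then
\begin{equation}\label{second}
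G^\dagger\simeq G^\dagger GF\simeq F\oplus N''F.
\end{equation}
Applying $\dagger$ to \eqref{first} and substituting \eqref{second}, we obtain
\[F\simeq F\oplus N''F\oplus(GN')^\dagger.\]
A surjective endomorphism of a coherent sheaf is injective, so no coherent sheaf is isomorphic to a proper direct summand of itself. Taking cohomology sheaves, we conclude that $GN'=0$.

Now $N'$ is a summand of $G^\dagger GN'=0$, so $FF^\dagger\simeq1_Y$. Also $G\simeq F^\dagger$ by \eqref{first}. Hence $G$ is a two-sided inverse to $F$.
\end{proof}

\subsection{Formality and windows}

\begin{proof}[Proof of Theorem \ref{C}]
Put $A=\RHom_X(T,T)$. If $A$ has cohomology only in degree zero, it is formal by truncation. We prove the converse.

Write $\pi$ for the resolution. Crepancy gives $\pi^!R\simeq\cO_X$. Let $t:A\to R$ be the morphism in $D(R)$ obtained by composing the trace $\mathcal End(T)\to\cO_X$ with the trace of Grothendieck duality. The trace pairing on $\mathcal End(T)$ is perfect, so duality says that
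\[A\otimes^{\mathbf L}_RA\xrightarrow{\ m\ }A\xrightarrow{\ t\ }R\]
induces an isomorphism
\begin{equation}\label{dual}
A\xrightarrow{\ \sim\ }\RHom_R(A,R).
\end{equation}
Here $m$ is multiplication. In particular $\Hom_{D(R)}(A,R)\simeq\End_X(T)$ is a torsion-free $R$-module.

Suppose that $A$ is formal, and identify it with its cohomology algebra. Then
\[A=H^0(A)\oplus N,\qquad N=\bigoplus_{i>0}H^i(A)[-i],\]
and $N$ is an ideal. Let $e:A\to A$ be the projection onto $H^0(A)$.

Since $\pi$ is birational, $N$ is torsion, so $t-te$ vanishes over the fraction field of $R$. This element lies in a torsion-free module, and therefore $t=te$.

Because $N$ is an ideal, $em$ vanishes on $N\otimes^{\mathbf L}_RA$. Hence so does $tm=tem$. The isomorphism \eqref{dual} is thus zero on the summand $N$, which forces $N=0$.
\end{proof}

\begin{cor}
Let $X_\pm\to\operatorname{Spec}R$ be projective crepant resolutions, and let $T_\pm$ be vector bundles on them that agree on a common open set whose complement has codimension at least two in both. Suppose that $T_+$ is tilting and that $\RHom(T_-,T_-)$ is formal over $R$. Then $T_-$ is tilting, and $D^b(X_+)\simeq D^b(X_-)$.
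\end{cor}

\begin{proof}
By normality the two bundles have the same endomorphism algebra $\Lambda$. Since $T_+$ is tilting and $X_+$ is smooth,
\[D^b(X_+)\simeq D^b(\operatorname{mod}\Lambda)=\operatorname{Perf}\Lambda.\]
By Theorem \ref{C}, the functor $-\otimes^{\mathbf L}_\Lambda T_-$ embeds this category fully faithfully in $D^b(X_-)$. It has the right adjoint $\RHom(T_-,-)$.

Duality gives $\RHom(E,T_-)\simeq\RHom_R(\RHom(T_-,E),R)$, and likewise with the two objects exchanged. So the two orthogonals of the image coincide. As in the proof of Theorem \ref{A}, connectedness forces them to be zero.
\end{proof}

\appendix
\section{Endomorphisms of the identity}\label{appendix}

The induction below is a variant of Orlov's argument with ample sequences \cite{O}. We do not assume compatibility with the shift.

\begin{lem}\label{centre}
Let $Y$ be a smooth connected projective variety of dimension $n\geq1$. Every natural endomorphism $\theta$ of the identity functor of $D^b(Y)$ is a scalar.
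\end{lem}

\begin{proof}
On a shifted line bundle $L[i]$ or a shifted skyscraper sheaf $\cO_y[i]$, the map $\theta$ is a scalar. There are nonzero morphisms $L[i]\to\cO_y[i]$ and $\cO_y[i]\to\cO_y[i+1]$, so all these scalars agree. After subtracting their common value, we may assume that $\theta$ vanishes on finite sums of shifted line bundles.

Every coherent sheaf is a quotient of a sum of line bundles, so $\theta$ also vanishes on all shifted sheaves.

Now let $E$ have cohomology in degrees $[a,b]$ with $a<b$, and argue by induction on $b-a$. Fix an ample line bundle $\cO(1)$. For $k\gg0$, Serre vanishing provides a morphism
\[P=\cO(-k)^{\oplus r}[-b]\longrightarrow E\]
that is surjective on $\cH^b$. Moreover $\Hom(E,P)$ is dual to a sum of copies of
\[H^{n+b}(Y,E\otimes\omega_Y(k))=H^0(Y,\cH^{n+b}(E)\otimes\omega_Y(k))=0.\]
Complete the morphism to a triangle $P\to E\xrightarrow{q}C$. The cohomology of $C$ lies in $[a,b-1]$, so $\theta_C=0$ by induction. Then $q\theta_E=\theta_Cq=0$, so $\theta_E$ factors through $P$. Hence $\theta_E=0$.
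\end{proof}

\end{document}
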